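\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\opm}{M}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\delta}
\newcommand{\ti}{{\rm t}}
\newcommand{\re}{{\rm re}}
\newcommand{\gX}{\Omega}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fl}{\mathscr{Z}}
\newcommand{\mat}[1]{\opm_{#1}(\kk)}
\newcommand{\matc}[1]{\opm_{#1}(\C)}
\newcommand{\ax}{\kk\langle x\rangle}
\newcommand{\px}{\C\langle x,x^*\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
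\newenvironment{repthm}[1]
 {\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title[Free loci by a dimension count]{Irreducibility of free loci and
determinantal Nullstellens\"atze by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helton, Klep and Vol\v{c}i\v{c} proved that a noncommutative matrix polynomial
$f$ is an atom exactly when $\det f$ is an irreducible polynomial on $n\times n$
matrices for all large $n$. They also showed that the singularity set of $f$
determines its atomic factors, and obtained analogs for polynomials in $x$ and
$x^*$. This article gives short proofs of these theorems.

A dimension count shows that the kernel of an indecomposable linear pencil at a
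general singular point is spanned by one tensor of maximal rank. The gradient of
the determinant at such a point is then the pencil itself, up to a change of
bases. No invariant theory is needed. The involution-free results hold in every
characteristic, and ``large $n$'' becomes $n>d^2/4$, where $d$ is the size of a
linearization.
\end{abstract}

\maketitle

\section{Introduction}

By Hilbert's Nullstellensatz, the irreducible factors of a commutative polynomial
can be read off from its zero set. In the free algebra there are several things
one may call a zero. Amitsur \cite{Ami} treated matrix tuples $X$ with $f(X)=0$,
Bergman (see \cite{HM}) treated pairs $(X,v)$ with $f(X)v=0$, and the survey
\cite{Vol} compares these and further variants. The condition that detects
factorization is $\det f(X)=0$. Klep and Vol\v{c}i\v{c} \cite{KV} studied it for
monic pencils. Helton, Klep and Vol\v{c}i\v{c} established the correspondence
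with factorization, first when $f(0)$ is invertible \cite{HKV18} and then in
general \cite{HKV22}.

Their proof, the only one we know of in this generality, has three stages.
Monic pencils are handled in \cite{HKV18} with trace invariants and trace
identities \cite{Pro}, rank stabilization \cite{DM}, and a recursion that
doubles the matrix size at each step. The resulting bound on $n$ is exponential
\cite[Remark 3.5]{HKV18}. In \cite{HKV22}, arbitrary atoms are reduced to that
case by point-centered ampliations, an analysis of degree growth, and trace
identities once more. Finally, a pencil is recovered from its determinants using
stability of quiver representations \cite{Kin}, closedness of orbits, and the
description of semi-invariants in \cite{SvdB}.

Here all three stages are replaced by one dimension count
(Proposition \ref{p:count}) and one differentiation (Lemma \ref{l:grad}).
Beyond textbook facts on varieties, the only result we quote is Cohn's theorem
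that finitely generated submodules of free modules over a free algebra are free.
It enters once, in the passage from pencils to polynomials.

Counting pairs (representation, homomorphism) according to the rank of the
homomorphism is a technique of Schofield \cite{Sch} and Crawley-Boevey
\cite{CB}, who used it to compute generic dimensions of homomorphism spaces; see
\cite{Hus} for its bearing on noncommutative rank. The description of tangent
hyperplanes to a determinantal hypersurface by left and right kernel vectors is
classical \cite{GKZ}, and points with one-dimensional kernel are also studied in
\cite{HKV18}, as an application of irreducibility. Our contribution is to run
the count in codimension one, where it yields irreducibility, and to combine it
with the gradient to recover the pencil.

\subsection{Main results}

Let $\kk$ be an algebraically closed field of any characteristic, and let $\ax$
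be the free algebra on $x=(x_1,\dots,x_g)$. By a {\bf matrix polynomial} we mean
a square matrix $f=\sum_w f_ww\in\ax^{\de\times\de}$. Its value at
$X\in\mat{n}^g$ is $f(X)=\sum_w f_w\otimes w(X)$, and its {\bf free locus} is
\[
\fl(f)=\bigcup_n\fl_n(f),\qquad
\fl_n(f)=\{X\in\mat{n}^g\colon\det f(X)=0\}.
\]
We write $\gX^n=(\gX^n_1,\dots,\gX^n_g)$ for the tuple of generic $n\times n$
matrices, so $\det f(\gX^n)$ is a polynomial in $gn^2$ commuting variables.

The following terms come from \cite{Coh}. The matrix $f$ is {\bf full} unless it
is a product of a $\de\times m$ and an $m\times\de$ matrix over $\ax$ with
$m<\de$. It is an {\bf atom} if it is neither invertible nor a product of two
non-invertible elements of $\ax^{\de\times\de}$. A {\bf factor} of $f$ is any
$a$ with $f=bac$, all matrices being $\de\times\de$. We call $f$ and $h$
{\bf stably associated}, written $f\sim h$, if $f\oplus I=P(h\oplus I)Q$ for
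identity blocks of suitable sizes and invertible matrices $P,Q$ over $\ax$. This
is an equivalence relation. A {\bf linear pencil} of size $d$ is a matrix
polynomial $L=A_0+\sum_{j>0}A_jx_j$ with $A_j\in\mat{d}$. If $f\sim L$, then $L$
is a {\bf linearization} of $f$. Every $f$ has one (Subsection \ref{ss:lin}).

\subsubsection{Complex Nullstellens\"atze}

For $\kk=\C$, the first two results contain \cite[Theorems 2.9 and 2.12]{HKV22}.

\begin{repthm}{t:irr}
Let $f$ be a matrix polynomial with a linearization of size $d$, and let
$n>d^2/4$. Then $f$ is an atom if and only if $\det f(\gX^n)$ is irreducible.
\end{repthm}

\begin{repthm}{t:sing}[Singul\"arstellensatz]
For full matrix polynomials $f$ and $h$, the inclusion $\fl(f)\subseteq\fl(h)$
holds if and only if each atomic factor of $f$ is stably associated to a factor
of $h$.
\end{repthm}

The inclusion can be tested at a single matrix size. Corollary \ref{c:comp}
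matches atomic factors with components of $\fl_n(f)$, and Corollary
\ref{c:inter} allows an intersection of free loci on the left.

\subsubsection{Real Nullstellens\"atze}

Let $\kk=\C$. Matrices over $\px$ carry the involution that extends
$x_j\mapsto x_j^*$ and the conjugate transpose. The {\bf real free locus}
$\fl^{\re}(h)$ of such a matrix consists of the tuples $X$, of any size, with
$\det h(X,X^*)=0$. A matrix polynomial not involving $x^*$ is {\bf analytic}. A
hermitian $f=f^*$ is {\bf unsignatured} if it takes two invertible values of the
same size and different signatures. We recover
\cite[Theorems 3.4 and 3.9]{HKV22}.

\begin{repthm}{t:an}[Analytic Singul\"arstellensatz]
Let $f_1,\dots,f_s$ be analytic atoms and let $h$ be full over $\px$. Then
$\bigcap_j\fl^{\re}(f_j)\subseteq\fl^{\re}(h)$ if and only if some $f_j$ or
$f_j^*$ is stably associated to a factor of $h$.
\end{repthm}

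\begin{repthm}{t:herm}[Hermitian Singul\"arstellensatz]
Let $f$ be an unsignatured hermitian atom and let $h$ be full over $\px$. Then
$\fl^{\re}(f)\subseteq\fl^{\re}(h)$ if and only if $f$ is stably associated to a
factor of $h$.
\end{repthm}

The results on hard zeros in \cite[Section 4]{HKV22} are independent of these
theorems and are not considered here.

\subsubsection{Linear Gleichstellensatz}

Everything above is deduced from Theorem \ref{t:pencil}: a nonconstant
indecomposable pencil of size $d$ has an irreducible determinant for every
$n>d^2/4$, and this one polynomial determines it among such pencils, up to left
and right multiplication by invertible constant matrices.

\section{Free loci and factorization}\label{s:complex}

This section proves the involution-free theorems. The geometry is contained in
Subsection \ref{ss:pencil}, which deals with pencils. The remaining subsections
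transfer the outcome to matrix polynomials.

We use the following facts without comment. The map $f\mapsto\det f(\gX^n)$ is
multiplicative. It sends invertible matrices to nonzero constants and non-full
matrices to $0$. Hence stably associated matrices have the same determinant up
to a nonzero scalar, and the same free locus. Moreover,
$\det f(X\oplus Y)=\det f(X)\det f(Y)$.

\subsection{Indecomposable pencils}\label{ss:pencil}

\begin{defn}
A pencil $L$ of size $d$ is {\bf decomposable} if
\begin{equation}\label{e:block}
PLQ=\begin{pmatrix}L'&0\\ B&L''\end{pmatrix}
\end{equation}
for some $P,Q\in\GL_d(\kk)$ and square pencils $L',L''$ of positive size.
Otherwise it is {\bf indecomposable}.
\end{defn}

For $L=A_0+\sum_{j>0}A_jx_j$ and a subspace $V\subseteq\kk^d$ put
$LV=\sum_{j\ge0}A_jV$.

\begin{lem}\label{l:expand}
Let $L$ be indecomposable of size $d$.
\begin{enumerate}[\rm(i)]
\item $\dim LV>\dim V$ for every subspace $V\ne0,\kk^d$.
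\item $L^\ti=A_0^\ti+\sum_{j>0}A_j^\ti x_j$ is indecomposable.
\item If $L$ is nonconstant, then $\sum_{j>0}\ran A_j=\kk^d$ and
$\bigcap_{j>0}\ker A_j=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise $LV\subseteq V'$ for some $V'$ with $\dim V'=\dim V$. Bases of
$\kk^d$ ending in bases of $V$ and of $V'$ put $L$ in the form \eqref{e:block}.

(ii) The form \eqref{e:block} is preserved by transposing and then swapping the
block rows and the block columns.

(iii) This is clear for $d=1$, so let $d\ge2$. Suppose a hyperplane $V'$
contains $\ran A_j$ for all $j>0$. Choose a hyperplane $V$ with
$A_0V\subseteq V'$. Then $LV\subseteq V'$, contrary to (i). The claim on kernels
follows by (ii).
\end{proof}

Identify $\kk^d\otimes\kk^n$ with $\kk^{d\times n}$ via
$a\otimes b\mapsto ab^\ti$. The standard bilinear form becomes $\tr(u^\ti v)$,
and
\begin{equation}\label{e:act}
L(X)v=A_0v+\sum_{j>0}A_jvX_j^\ti,\qquad v\in\kk^{d\times n}.
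\end{equation}
In particular, a kernel vector of $L(X)$ has a rank. A property holds at a
{\bf general} point of an irreducible variety if it holds on a dense Zariski
open subset.

\begin{prop}\label{p:count}
Let $L$ be a nonconstant indecomposable pencil of size $d$, and let $n>d^2/4$.
Then $\fl_n(L)$ is an irreducible hypersurface. For general $X\in\fl_n(L)$, the
kernel of $L(X)$ is spanned by a single matrix of rank $d$.
\end{prop}

\begin{proof}
Put $N=gn^2$, and note that $n\ge d$ because $d^2/4\ge d-1$. For $1\le r\le d$
let
\[
\cW_r=\{(X,v)\in\mat{n}^g\times\kk^{d\times n}\colon \rk v=r,\ L(X)v=0\},
\]
and let $\pi(X,v)=X$. Then $\fl_n(L)=\bigcup_r\pi(\cW_r)$. The nonempty fibers
of $\pi$ on $\cW_r$ have positive dimension, since $v$ can be scaled. Thus
\begin{equation}\label{e:drop}
\dim\pi(\cW_r)\le\dim\cW_r-1.
\end{equation}

Now fix $v$, with range $V\subseteq\kk^d$, and regard $L(X)v=0$ as a system of
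affine equations in $X$. As $X_j$ varies, $vX_j^\ti$ runs through all
$d\times n$ matrices with columns in $V$. So the image of the linear map
$X\mapsto\sum_{j>0}A_jvX_j^\ti$ consists of all matrices with columns in
$V'=\sum_{j>0}A_jV$. By \eqref{e:act}, the system is solvable exactly when
$A_0V\subseteq V'$, that is, when $V'=LV$. In that case its solutions form an
affine space of dimension $N-n\dim LV$.

Let $r<d$. The $d\times n$ matrices of rank $r$ form a variety of dimension
$r(n+d-r)$, and $\dim LV\ge r+1$ by Lemma \ref{l:expand}(i). Therefore
\[
\dim\cW_r\le r(n+d-r)+N-n(r+1)=N-n+r(d-r)<N,
\]
and $\dim\pi(\cW_r)\le N-2$ by \eqref{e:drop}.

Let $r=d$. Then $V'=\kk^d$ by Lemma \ref{l:expand}(iii), so for every $v$ of
rank $d$ the $dn$ equations have linearly independent linear parts. Thus $\cW_d$
is a bundle of affine spaces of dimension $N-dn$, locally trivial by Cramer's
rule, over a nonempty open subset of $\kk^{d\times n}$. Hence $\cW_d$ is
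irreducible of dimension $N$, and $\dim\pi(\cW_d)\le N-1$.

It follows that $\fl_n(L)$ is neither empty nor all of $\mat{n}^g$. As it is
defined by one equation, all its components have dimension $N-1$. The sets
$\pi(\cW_r)$ with $r<d$ are too small to be dense in a component, so $\fl_n(L)$
is the closure of the irreducible set $\pi(\cW_d)$. The general fiber of
$\pi\colon\cW_d\to\fl_n(L)$ is then nonempty of dimension $N-(N-1)=1$. This
fiber is the set of rank $d$ matrices in $\ker L(X)$, which is open in
$\ker L(X)$. So $\dim\ker L(X)=1$.
\end{proof}

Let $\nabla_jp$ be the $n\times n$ matrix of partial derivatives of a polynomial
$p$ with respect to the entries of $\gX^n_j$.

\begin{lem}\label{l:grad}
Let $L$ and $n$ be as in Proposition \ref{p:count}, and let $p=\det L(\gX^n)$.
For general $X\in\fl_n(L)$ there are $u,v\in\kk^{d\times n}$ of rank $d$ such
that
\begin{equation}\label{e:grad}
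u^\ti A_jv=\nabla_jp(X)\quad(j>0),\qquad
u^\ti A_0v=-\sum_{j>0}\nabla_jp(X)\,X_j^\ti.
\end{equation}
\end{lem}

\begin{proof}
Since $L(X)^\ti=L^\ti(X_1^\ti,\dots,X_g^\ti)$, Proposition \ref{p:count} applied
to $L$ and $L^\ti$ shows that, for general $X\in\fl_n(L)$, the kernels of $L(X)$
and $L(X)^\ti$ are spanned by matrices $v$ and $u$ of rank $d$. The adjugate of
a matrix of corank one is a nonzero multiple of the outer product of its right
and left kernel vectors. After rescaling $u$, it is therefore the map
$z\mapsto\tr(u^\ti z)v$. By Jacobi's formula, the derivative of $p$ at $X$ in
the direction $H$ is
\[
\tr\Big(\adj L(X)\cdot\sum_{j>0}A_j\otimes H_j\Big)
=\sum_{j>0}\tr\big(u^\ti A_jvH_j^\ti\big).
\]
This is the first formula. The second follows on multiplying $L(X)v=0$, written
as in \eqref{e:act}, by $u^\ti$ on the left.
\end{proof}

\begin{thm}[Linear Gleichstellensatz]\label{t:pencil}
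Let $L$ and $M$ be nonconstant indecomposable pencils of sizes $d$ and $e$.
\begin{enumerate}[\rm(a)]
\item $\det L(\gX^n)$ is irreducible for every $n>d^2/4$.
\item If $\fl_n(L)\subseteq\fl_n(M)$ for some $n>\max\{d,e\}^2/4$, then $d=e$
and $M=PLQ$ for some $P,Q\in\GL_d(\kk)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Proposition \ref{p:count}, $p=\det L(\gX^n)$ is a scalar multiple of a
power of an irreducible polynomial. In \eqref{e:grad}, $u^\ti$ is injective, $v$
is surjective, and $A_j\ne0$ for some $j>0$. So the gradient of $p$ is nonzero
at a zero of $p$, and the exponent is $1$.

(b) Let $M=B_0+\sum_{j>0}B_jx_j$. By (a) the two determinants are proportional,
and after scaling $M$ they are equal. Choose $X\in\fl_n(L)=\fl_n(M)$ at which
Lemma \ref{l:grad} holds for both pencils. The right-hand sides in
\eqref{e:grad} depend only on $p$ and $X$. Hence
\[
u^\ti A_jv=\tilde u^\ti B_j\tilde v\qquad\text{for all }j\ge0,
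\]
where $\tilde u,\tilde v\in\kk^{e\times n}$ have rank $e$. Multiplying by a left
inverse of $\tilde u^\ti$ and a right inverse of $\tilde v$ gives $M=PLQ$ with
$P\in\kk^{e\times d}$ and $Q\in\kk^{d\times e}$. By Lemma \ref{l:expand}(iii)
for $M$, the matrix $P$ is surjective and $Q$ is injective. So $e\le d$. By
symmetry $e=d$, and $P,Q$ are invertible.
\end{proof}

\subsection{Linearization}\label{ss:lin}

The material in this subsection belongs to Cohn's factorization theory; compare
\cite[Sections 3.2 and 5.8]{Coh} and \cite[Section 4]{HKV18}. We prove what we
need from the following fact \cite[Chapter 2]{Coh}:
\begin{equation}\label{e:fir}
\text{\it finitely generated submodules of free right $\ax$-modules are free.}
\end{equation}

Linearizations come from Higman's identity \cite{Hig}. For a column $a$ and a
row $b$,
\[
\begin{pmatrix}I&a\\0&1\end{pmatrix}
\begin{pmatrix}f+ab&0\\0&1\end{pmatrix}
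\begin{pmatrix}I&0\\-b&1\end{pmatrix}
=\begin{pmatrix}f&a\\-b&1\end{pmatrix}.
\]
This trades a term of degree $m\ge2$ in one entry for terms of degrees $1$ and
$m-1$, at the cost of one more row and column. Iterating, we see that every
$f\in\ax^{\de\times\de}$ has a linearization of size $\de+\sum(m-1)$, where $m$
runs over the degrees of all nonconstant terms in all entries of $f$.

\begin{lem}\label{l:descent}
Let $f$ be a matrix polynomial.
\begin{enumerate}[\rm(i)]
\item If $f\sim GH$ for square matrices $G,H$ over $\ax$, then $f=f'f''$ with
$f'\sim G$ and $f''\sim H$.
\item If $f$ is stably associated to $0\in\ax$, then $f$ is not full.
\end{enumerate}
\end{lem}

\begin{proof}
Write $R=\ax$ and let $f$ have size $\de$. Consider any factorization
$f\oplus I_\ell=ST$ with $S\in R^{(\de+\ell)\times m}$ and
$T\in R^{m\times(\de+\ell)}$. Let $\sigma$ consist of the last $\ell$ rows of
$S$, and $\tau$ of the last $\ell$ columns of $T$. Then $\sigma\tau=I_\ell$, so
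$R^m=\ker\sigma\oplus\tau R^\ell$. By \eqref{e:fir} the summand $\ker\sigma$ is
free, and setting $x=0$ shows that its rank is $m-\ell$. A basis of
$\ker\sigma$, followed by the columns of $\tau$, forms a matrix $U\in\GL_m(R)$
with
\[
SU=\begin{pmatrix}f'&a\\0&I_\ell\end{pmatrix},\qquad
U^{-1}T=\begin{pmatrix}f''&0\\b&I_\ell\end{pmatrix}.
\]
The product of these is $f\oplus I_\ell$, so $a=0$, $b=0$ and $f=f'f''$. Here
$f'$ has $m-\ell$ columns.

For (i), write $f\oplus I_\ell=P(GH\oplus I)Q$ and take $S=P(G\oplus I)$,
$T=(H\oplus I)Q$. For (ii), $f\oplus I_\ell=P(0\oplus I)Q$ has a factorization
with $m=\de+\ell-1$, and then $f'$ has $\de-1$ columns.
\end{proof}

\begin{prop}\label{p:factor}
A full matrix polynomial $f$ with a linearization of size $d$ can be written as
\begin{equation}\label{e:factor}
f=f_0f_1\cdots f_s,\qquad s\ge0,
\end{equation}
where $f_0$ is invertible and each $f_i$ with $i>0$ is stably associated to a
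nonconstant indecomposable pencil of size at most $d$.
\end{prop}

\begin{proof}
We use induction on $d$. Let $L$ be the linearization, and suppose first that it
is indecomposable. If $L$ is nonconstant, take $f_0=I$ and $f_1=f$. If $L$ is
constant, then $d=1$ by Lemma \ref{l:expand}(i) and $L\neq0$ by
Lemma \ref{l:descent}(ii), so $f$ is invertible.

If $L$ is decomposable, then in the notation of \eqref{e:block},
\[
PLQ=GH,\qquad
G=(L'\oplus I)\begin{pmatrix}I&0\\B&I\end{pmatrix}\sim L',\qquad
H=I\oplus L''\sim L''.
\]
By Lemma \ref{l:descent}(i), $f=f'f''$ with $f'\sim L'$ and $f''\sim L''$. Both
factors are full because $f$ is. Apply the induction hypothesis to each, and
absorb the invertible factor of $f''$ into its left neighbor.
\end{proof}

\subsection{Irreducibility}

\begin{thm}\label{t:irr}
Let $f$ be a matrix polynomial with a linearization of size $d$, and let
$n>d^2/4$. Then $f$ is an atom if and only if $\det f(\gX^n)$ is irreducible. In
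this case $f$ is stably associated to a nonconstant indecomposable pencil.
\end{thm}

\begin{proof}
If $f$ is not full, then $\det f(\gX^n)=0$. Padding the two rectangular factors
of $f$ with zeros gives two non-invertible square factors, so $f$ is not an
atom.

Let $f$ be full, and factor it as in \eqref{e:factor}. By
Theorem \ref{t:pencil}(a), for every $m>d^2/4$ the polynomial $\det f(\gX^m)$ is
nonzero and has exactly $s$ irreducible factors, counted with multiplicity. In
particular, $f$ is invertible if and only if $s=0$. It remains to show that $f$
is an atom if and only if $s=1$.

If $s\ge2$, then $f_0f_1$ and $f_2\cdots f_s$ have nonconstant determinants, so
$f$ is not an atom. Conversely, let $f=f'f''$ with $f',f''$ non-invertible. Both
are full, so by the previous paragraph $\det f'(\gX^m)$ and $\det f''(\gX^m)$
are nonconstant for large $m$. Thus $s\ge2$.
\end{proof}

In particular, atoms are full, and the $f_1,\dots,f_s$ in \eqref{e:factor} are
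atoms.

\begin{exa}
The atom $f=(1-x_1)^2-x_2^2$ from \cite{HKV18} has a reducible determinant for
$n=1$. Higman's identity gives a linearization of size $3$, so $\det f(\gX^n)$
is irreducible for all $n\ge3$.
\end{exa}

\subsection{Complex Nullstellensatz}

\begin{thm}[Singul\"arstellensatz]\label{t:sing}
Let $f$ and $h$ be full matrix polynomials with linearizations of size at most
$d$, and let $n>d^2/4$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\fl(f)\subseteq\fl(h)$;
\item $\fl_n(f)\subseteq\fl_n(h)$;
\item each atomic factor of $f$ is stably associated to a factor of $h$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $f=f_0f_1\cdots f_s$ and $h=h_0h_1\cdots h_t$ as in
Proposition \ref{p:factor}. Clearly (i) implies (ii).

Assume (ii). For $i>0$ the irreducible set $\fl_n(f_i)$ lies in
$\bigcup_{l>0}\fl_n(h_l)$, hence in a single $\fl_n(h_l)$.
Theorem \ref{t:pencil}(b) gives $f_i\sim h_l$. Therefore
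$\fl(f)=\bigcup_{i>0}\fl(f_i)\subseteq\fl(h)$, which is (i).

Assume (i), and let $a$ be an atomic factor of $f$. Then
$\fl(a)\subseteq\fl(h)$, and $a$ is stably associated to a nonconstant
indecomposable pencil by Theorem \ref{t:irr}. The preceding argument, at a large
enough matrix size, gives $a\sim h_l$ for some $l>0$. This is (iii).

Finally, (iii) applied to the atoms $f_1,\dots,f_s$ yields (i).
\end{proof}

\begin{cor}\label{c:comp}
Let $f$ be full with a linearization of size $d$, and let $n>d^2/4$. Then
$a\mapsto\fl_n(a)$ is a bijection from the stable association classes of atomic
factors of $f$ to the irreducible components of $\fl_n(f)$.
\end{cor}

\begin{proof}
The proof above with $h=f$ shows that each atomic factor is stably associated to
one of $f_1,\dots,f_s$. By Theorem \ref{t:pencil}, the $\fl_n(f_i)$ are
irreducible hypersurfaces, and two of them coincide only if the corresponding
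factors are stably associated. Their union is $\fl_n(f)$.
\end{proof}

Intersections are handled by the direct sum argument of
\cite[Proposition 2.14]{HKV22}.

\begin{cor}\label{c:inter}
Let $f_1,\dots,f_s,h$ be full. Then $\bigcap_j\fl(f_j)\subseteq\fl(h)$ if and
only if, for some $j$, each atomic factor of $f_j$ is stably associated to a
factor of $h$.
\end{cor}

\begin{proof}
If there is $X^j\in\fl(f_j)\setminus\fl(h)$ for each $j$, then $\bigoplus_jX^j$
lies in every $\fl(f_j)$ but not in $\fl(h)$. So the inclusion holds exactly
when $\fl(f_j)\subseteq\fl(h)$ for some $j$. Now apply Theorem \ref{t:sing}.
\end{proof}

\section{Real Nullstellens\"atze}

In this section $\kk=\C$, and we deduce the two theorems with involution. The
strategy is that of \cite[Section 3]{HKV22}: pass from real points to complex
points and apply Section \ref{s:complex}. We carry out the first step directly.

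\subsection{Real structure}

Section \ref{s:complex} applies to $\px$, viewed as a free algebra on $2g$
variables. For $h$ over $\px$, the set $\fl_n(h)$ thus consists of pairs
$(X,Y)\in\matc{n}^g\times\matc{n}^g$, and $X\in\fl^{\re}(h)$ means
$(X,X^*)\in\fl(h)$. We need the standard polarization principle.

\begin{lem}\label{l:polar}
Let $Z\subseteq\matc{n}^g$ be an irreducible algebraic set and let $p$ be a
polynomial on $\matc{n}^g\times\matc{n}^g$. If $p(X,X^*)=0$ for all $X\in Z$,
then $p(X,Y^*)=0$ for all $X,Y\in Z$.
\end{lem}

\begin{proof}
Let $\varphi\colon D\to Z$ be a holomorphic parametrization of a neighborhood of
a smooth point, where $D\subset\C^{\dim Z}$ is a ball about $0$. The function
$F(z,w)=p(\varphi(z),\varphi(\bar w)^*)$ is holomorphic on $D\times D$, and
$F(z,\bar z)=0$. Hence all its Taylor coefficients at $0$ vanish, and $F=0$.
Since $\varphi(D)$ is Zariski dense in $Z$, the identity $p(X,Y^*)=0$ extends
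from $\varphi(D)$ to $Z$, first in $X$ and then in $Y$.
\end{proof}

\subsection{Analytic Nullstellensatz}

An atom $f$ over $\C\langle x\rangle$ remains an atom over $\px$ by
Theorem \ref{t:irr}, since adding variables does not change its determinants.
Then $f^*$ is an atom too, because $*$ is an anti-automorphism.

\begin{thm}[Analytic Singul\"arstellensatz]\label{t:an}
Let $f_1,\dots,f_s$ be analytic atoms and let $h$ be full over $\px$. Then
$\bigcap_j\fl^{\re}(f_j)\subseteq\fl^{\re}(h)$ if and only if some $f_j$ or
$f_j^*$ is stably associated to a factor of $h$.
\end{thm}

\begin{proof}
The implication $(\Leftarrow)$ holds because $\fl^{\re}(f_j)=\fl^{\re}(f_j^*)$.
For $(\Rightarrow)$, taking direct sums as in Corollary \ref{c:inter} shows that
$\fl^{\re}(f)\subseteq\fl^{\re}(h)$ for some $f=f_j$. For large $n$ the set
$Z=\{X\in\matc{n}^g\colon\det f(X)=0\}$ is irreducible by Theorem \ref{t:irr}.
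Lemma \ref{l:polar} with $p=\det h$ gives
\[
\fl_n(f)\cap\fl_n(f^*)=\{(X,Y^*)\colon X,Y\in Z\}\subseteq\fl_n(h).
\]
Replacing a point by a direct sum of copies of itself extends this inclusion to
all $n$. Corollary \ref{c:inter}, applied to $f$ and $f^*$, completes the proof.
\end{proof}

\subsection{Hermitian Nullstellensatz}

The argument below is the usual proof of the sign change criterion
\cite[Theorem 4.5.1]{BCR}, with signatures in place of signs.

\begin{thm}[Hermitian Singul\"arstellensatz]\label{t:herm}
Let $f$ be an unsignatured hermitian atom and let $h$ be full over $\px$. Then
$\fl^{\re}(f)\subseteq\fl^{\re}(h)$ if and only if $f$ is stably associated to a
factor of $h$.
\end{thm}

\begin{proof}
The implication $(\Leftarrow)$ is immediate. For $(\Rightarrow)$, choose
$Y,Z\in\matc{n}^g$ such that $f(Y,Y^*)$ and $f(Z,Z^*)$ are invertible with
different signatures. By taking direct sums of copies of $Y$ and $Z$, we may
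assume that $n$ is large enough for Theorems \ref{t:irr} and \ref{t:sing}.

Choose real linear coordinates $(t,t')\in\R\times\R^{2gn^2-1}$ on $\matc{n}^g$
with the $t$-axis parallel to $Z-Y$. Write $p=\det f(X,X^*)$ and
$q=\det h(X,X^*)$ as elements of $\C[t,t']$. The entries of $(X,X^*)$ are
obtained from $(t,t')$ by an invertible complex linear substitution, so $p$ is
irreducible.

The signature of $f$ is constant near $Y$ and near $Z$. So for all $t'$ in a
nonempty open set, the polynomial $p(\cdot,t')$ is nonzero and has a real root.
By hypothesis this is also a root of $q(\cdot,t')$. In particular $p$ involves
$t$. If $p$ did not divide $q$, then Gauss's lemma would give $a,b\in\C[t,t']$
with $0\ne ap+bq\in\C[t']$. This polynomial would vanish on a nonempty open
subset of $\R^{2gn^2-1}$, which is impossible. Hence $p$ divides $q$. Thus
$\fl_n(f)\subseteq\fl_n(h)$, and Theorem \ref{t:sing} applies.
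\end{proof}

\end{document}
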